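\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\nor}{\mathcal{N}}
\newcommand{\norp}{\mathcal{N}^\perp}
\newcommand{\loe}{\beta^{-}}
\newcommand{\upe}{\beta^{+}}
\newcommand{\bs}{\boldsymbol{\Sigma}}
\newcommand{\bp}{\boldsymbol{\Pi}}
\newcommand{\bd}{\boldsymbol{\Delta}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ww}{\omega^\omega}
\newcommand{\Lim}{\operatorname{Lim}}

\title{The exact complexity of sets defined by noise and digit statistics}
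\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rauzy's lower and upper noise characterize the numbers normal to base $b$ and the numbers which preserve normality under addition. Airey, Jackson and Mance found the Borel complexity of the sets on which one of the noises is at most, at least, or equal to a constant. We find the exact position, in the Borel and difference hierarchies, of every set defined by a condition on the two noises. We do the same for every condition on the lower noises in a family of multiplicatively independent bases. For example, the numbers with rational lower noise form a $\bs^0_5$-complete set. These results come from a theorem which gives the complexity of an arbitrary property of the limit measures of a digit sequence. Finally, we compute the Hausdorff dimension of every set defined by the two noises.
\end{abstract}

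\maketitle

\section{Introduction}

Fix an integer $b\geq2$. We write the fractional part of a real $x$ as $\sum_{n\geq0}c_nb^{-n-1}$, with $c_n\neq b-1$ infinitely often, and put $x_{(b)}=(c_0,c_1,\dots)\in b^\omega$. Let $\sigma$ be the shift on $b^\omega$, let $\cM_b$ be the weak-$*$ compact space of $\sigma$-invariant probability measures, and let $\lambda_b\in\cM_b$ be the uniform measure. We denote by $V_b(x)$ the set of limit points of
\[
\mu_{x,N}=\frac1N\sum_{n<N}\delta_{\sigma^nx_{(b)}}.
\]
It is a continuum (a nonempty compact connected set) in $\cM_b$. The set of $b$-normal numbers is $\nor(b)=\{x\colon V_b(x)=\{\lambda_b\}\}$, and
\[
\norp(b)=\{y\colon y+\nor(b)\subseteq\nor(b)\}.
\]
We often drop the subscript $b$ when the base is fixed.

\subsection{Normality preservation and noise}
G.~Rauzy \cite{Rauzy} described both of these sets in terms of how well a digit can be predicted from the digits after it. Put
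\[
\beta_\ell(x,N)=\min_{E\colon b^\ell\to b}\frac1N\,\bigl|\{n<N\colon c_n\neq E(c_{n+1},\dots,c_{n+\ell})\}\bigr|.
\]
The \emph{lower} and \emph{upper noise} of $x$ are
\[
\loe(x)=\lim_{\ell\to\infty}\liminf_{N\to\infty}\beta_\ell(x,N),\qquad
\upe(x)=\lim_{\ell\to\infty}\limsup_{N\to\infty}\beta_\ell(x,N).
\]
They lie in $[0,\theta]$, where $\theta=\theta_b=\frac{b-1}{b}$. Rauzy proved that $\nor(b)=\{\loe=\theta\}$ and $\norp(b)=\{\upe=0\}$.

V.~Bergelson and T.~Downarowicz \cite{BD} gave an ergodic treatment of the second equality, and C.~Manai \cite{Manai} extended it to absolute normality. V.~Becher, O.~Carton and S.~Figueira \cite{BCF} compared the noise with block entropy. S.~Nandakumar and S.~Pulari \cite{NP} constructed numbers with prescribed finite-state dimensions in different bases.

\subsection{Descriptive complexity}
Our parameter spaces will not be Hausdorff, so we use V.~Selivanov's form of the Borel hierarchy (see \cite{deBrecht}). A \emph{$\sigma$-topology} on a set is a family $\cU$ of subsets which contains $\emptyset$ and the whole set, and is closed under finite intersections and countable unions. Let $\bs_1[\cU]=\cU$. For $1<\alpha<\omega_1$, let $\bs_\alpha[\cU]$ consist of the countable unions of sets $A\setminus A'$ with $A,A'\in\bigcup_{\gamma<\alpha}\bs_\gamma[\cU]$.

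When $\cU$ is the topology of a space we write $\bs^0_\alpha$. The complements form $\bp^0_\alpha$, and $\bd^0_\alpha=\bs^0_\alpha\cap\bp^0_\alpha$. In metrizable spaces these are the usual classes. By induction on $\alpha$,
\begin{equation}\label{shift}
\bs_\alpha[\bs^0_2]=\bs^0_{1+\alpha},\qquad \bs_\alpha[\bs^0_3]=\bs^0_{2+\alpha}.
\end{equation}
A map is \emph{$\bs^0_\gamma$-measurable} if the preimages of open sets are $\bs^0_\gamma$.

An increasing sequence $(A_\xi)_{\xi<\eta}$ determines the set of those $y\in\bigcup_\xi A_\xi$ for which the least $\xi$ with $y\in A_\xi$ has parity opposite to that of $\eta$. The sets obtained in this way from sequences in $\Gamma$ form the difference class $D_\eta(\Gamma)$. In particular $D_1(\Gamma)=\Gamma$. As in \cite{AJM}, a set is \emph{$\Gamma$-complete} if it is in $\Gamma$ and its complement is not. Our general reference is \cite{Kechris}.

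H.~Ki and T.~Linton \cite{KL} showed that $\nor(b)$ is $\bp^0_3$-complete. Becher, P.~A.~Heiber and T.~A.~Slaman \cite{BHS} did the same for the absolutely normal numbers. Becher and Slaman \cite{BS} showed that normality to some base is $\bs^0_4$-complete, and K.~Beros \cite{Beros} found complete sets for $D_2(\bp^0_3)$ and $D_\omega(\bp^0_3)$ defined by digit frequencies.

The main theorem of D.~Airey, S.~Jackson and B.~Mance \cite{AJM} states that, for $0<s<\theta$, the following sets are complete for the classes shown.
\[
\begin{array}{c|c|c|c|c|c}
\{\loe\leq s\}&\{\loe=s\}&\{\loe\geq s\}&\{\upe\leq s\}&\{\upe=s\}&\{\upe\geq s\}\\ \hline
\bp^0_4&\bp^0_4&\bp^0_3&\bp^0_3&\bp^0_3&\bp^0_2
\end{array}
\]
It also covers the nontrivial inequalities at $s=0$ and $s=\theta$, so $\norp(b)$ is $\bp^0_3$-complete. Later work of these authors with D.~Kwietniak and K.~Deka \cite{AJKM,DJKM} treats systems with weak forms of specification. It locates generic points, and sets such as $\{x\colon V(x)=K\}$ and $\{x\colon V(x)\subseteq K\}$, within the first three levels.

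\subsection{Results of this paper}
We replace the six conditions above by an arbitrary one.

\begin{defn}
Let $T=T_b$ be the interval $[0,\theta]$ with the topology whose open sets are $\{s\colon s<q\}$, $q\in\R$. Let $\Delta=\{(s,t)\colon0\leq s\leq t\leq\theta\}$. Let $\cR$ be the $\sigma$-topology on $\Delta$ consisting of the countable unions of the sets
\[
\{(s,t)\in\Delta\colon s<p,\ q\leq t<r\},\qquad p,q,r\in\R.
\]
For $S\subseteq\Delta$ put $A(S)=\{x\in\R\colon(\loe(x),\upe(x))\in S\}$.
\end{defn}

Throughout, $\alpha$ and $\eta$ are arbitrary nonzero countable ordinals.

\begin{thm}\label{mt}
\begin{enumerate}
\item For every $S\subseteq T$,
\begin{align*}
(\upe)^{-1}(S)\in D_\eta(\bs^0_{1+\alpha})&\iff S\in D_\eta(\bs^0_\alpha(T)),\\
(\loe)^{-1}(S)\in D_\eta(\bs^0_{2+\alpha})&\iff S\in D_\eta(\bs^0_\alpha(T)).
\end{align*}
\item For every $S\subseteq\Delta$,
\[
A(S)\in D_\eta(\bs^0_{2+\alpha})\iff S\in D_\eta(\bs_\alpha[\cR]).
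\]
\item If $A(S)\in\bd^0_3$, then membership of $(s,t)$ in $S$ depends only on $t$, so that \textup{(1)} applies. If $A(S)\in\bd^0_2$, then $S=\emptyset$ or $S=\Delta$.
\end{enumerate}
\end{thm}

The dual classes are covered by taking complements. The $\bs^0_2$ subsets of $T$ are the countable unions of sets $[q,r)\cap T$. Hence $[0,s]$ and $\{s\}$ are $\bp^0_2$-complete in $T$ for $s<\theta$, while $[s,\theta]$ is $\bp^0_1$-complete for $s>0$. These three observations give the theorem of \cite{AJM}. Here are some further cases.

\begin{cor}\label{examples}
\begin{enumerate}
\item For $(s,t)\in\Delta$, the set $\{\loe=s,\ \upe=t\}$ is $\bp^0_3$-complete if $s=t$, and $\bp^0_4$-complete if $s<t$.
\item The set $\{\upe\in\Q\}$ is $\bs^0_4$-complete, and $\{\loe\in\Q\}$ is $\bs^0_5$-complete.
\item If $\alpha\geq3$ and $S\subseteq[0,\theta]$ is $\bp^0_\alpha$-complete in the Euclidean topology, then $\{\upe\in S\}$ is $\bp^0_{2+\alpha}$-complete and $\{\loe\in S\}$ is $\bp^0_{3+\alpha}$-complete.
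\end{enumerate}
\end{cor}

\begin{proof}
(1) The complement of $\{(t,t)\}$ is in $\cR$, and no singleton is in $\cR$. Now let $s<t$. The complement of $\{(s,t)\}$ is in $\bs_2[\cR]$. If $(s,t)\in A\setminus A'$ with $A,A'\in\cR$, then $(s+\epsilon,t)\in A\setminus A'$ for small $\epsilon>0$. So $\{(s,t)\}\notin\bs_2[\cR]$.

(2) The set $\Q\cap T$ is $\bs^0_3$ in $T$. Suppose $T\setminus\Q=\bigcup_n(A_n\setminus A_n')$ with $A_n,A_n'\in\bs^0_2(T)$. By the Baire category theorem, some $A_n\setminus A'_n$ is Euclidean dense in an open interval $I\subseteq(0,\theta)$. Then $A_n$ contains a subinterval of $I$, and hence a rational of $I$. This rational lies in $A_n'$, so $A_n'$ contains a subinterval of $I$, a contradiction.

(3) Euclidean open sets are $\bs^0_2$ in $T$, and every $\bs^0_2(T)$ set differs from a Euclidean open set by a countable set. By \eqref{shift}, $\bs^0_{1+\alpha}(T)$ is therefore the Euclidean class $\bs^0_\alpha$ when $\alpha\geq3$.
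\end{proof}

We also determine exactly which pairs of functions reduce to the pair of noises.

\begin{thm}\label{univ}
Let $Z$ be a zero-dimensional separable metrizable space, and let $f,g\colon Z\to T$ satisfy $f\leq g$. There is a continuous $\psi\colon Z\to\R$ with $\loe\circ\psi=f$ and $\upe\circ\psi=g$ if and only if $f$ is $\bs^0_3$-measurable and $g$ is $\bs^0_2$-measurable.
\end{thm}

Behind these theorems is a result on all asymptotic digit statistics. For a compact metric space $M$, let $\cC(M)$ be the set of continua in $M$. We give it the upper Vietoris topology, generated by the sets $\{K\colon K\subseteq U\}$ with $U$ open. This topology is $T_0$ and second countable.

\begin{thm}\label{stat}
For every $\cA\subseteq\cC(\cM_b)$, the set $\{x\in\R\setminus\Q\colon V_b(x)\in\cA\}$ is $D_\eta(\bs^0_{1+\alpha})$ in $\R\setminus\Q$ if and only if $\cA$ is $D_\eta(\bs^0_\alpha)$ in $\cC(\cM_b)$.
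\end{thm}

For $\alpha\geq2$ the rationals may be put back, since every subset of $\Q$ is $\bd^0_3$. Theorem~\ref{transfer} below is a version for several bases at once, and it gives the following.

\begin{thm}\label{bases}
Let $B$ be a nonempty set of pairwise multiplicatively independent bases. For every $S\subseteq\prod_{b\in B}T_b$,
\[
\{x\in\R\colon(\loe_b(x))_{b\in B}\in S\}\in D_\eta(\bs^0_{2+\alpha})\iff S\in D_\eta(\bs^0_\alpha).
\]
Here $\loe_b$ denotes the lower noise in base $b$.
\end{thm}

\begin{cor}
If $B$ as above is infinite, then $\{x\colon\exists b\in B\ \loe_b(x)=0\}$ is $\bs^0_5$-complete.
\end{cor}

\begin{proof}
The set $S=\{(s_b)\colon\exists b\ s_b=0\}$ is $\bs^0_3$. For $z\in2^{B\times\omega}$ let $s_b=\theta_b2^{-|\{n\colon z(b,n)=1\}|}$. This defines a continuous map to $\prod_bT_b$. The preimage of $S$ is the standard $\bs^0_3$-complete set $\{z\colon\exists b\ \exists^\infty n\ z(b,n)=1\}$.
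\end{proof}

In the same way, the conditions $\forall b\ (s_b=\theta_b)$ and $\exists b\ (s_b=\theta_b)$ recover the Borel completeness theorems of \cite{BHS} and \cite{BS}.

\begin{rem}
Theorem~\ref{bases} concerns only the lower noise. We do not determine the joint behavior of the upper noises in independent bases. As far as we know, it is open whether $\norp(2)\cap\norp(3)$ contains an irrational number.
\end{rem}

Lastly, put $H(s)=-s\log s-(1-s)\log(1-s)$ and
\[
\varphi(s)=\frac{H(s)+s\log(b-1)}{\log b}.
\]
This function increases continuously from $0$ to $1$ on $[0,\theta]$.

\begin{thm}\label{HD}
For every nonempty $S\subseteq\Delta$ we have $\dim_HA(S)=\sup_{(s,t)\in S}\varphi(s)$.
\end{thm}

In particular, $\{\upe\leq s\}$ and $\{\upe=s\}$ have dimension $\varphi(s)$, which is the lower bound found in \cite{AJM}. So do $\{\loe\leq s\}$ and $\{\loe=s\}$. The 2016 preprint of \cite{AJM} gives the value $1$ for these last two sets, because Colebrook's theorem is quoted there with a supremum in place of an infimum.

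\section{Some properties of noise}\label{sec:noise}

For a probability measure $\mu$ on $b^\omega$ put
\[
\beta_\ell(\mu)=\min_{E\colon b^\ell\to b}\mu\{c\colon c_0\neq E(c_1,\dots,c_\ell)\},\qquad\beta(\mu)=\inf_\ell\beta_\ell(\mu).
\]
The functions $\beta_\ell$ are continuous, are at most $\theta$, and decrease with $\ell$. The following facts are essentially in \cite{AJM}.

\begin{lem}\label{basic}
We have $\loe(x)=\inf_{V(x)}\beta$ and $\upe(x)=\max_{V(x)}\beta$. As maps from $\R$ to $T$, $\loe$ is $\bs^0_3$-measurable and $\upe$ is $\bs^0_2$-measurable.
\end{lem}

\begin{proof}
Since $\beta_\ell(x,N)=\beta_\ell(\mu_{x,N})$, its lower and upper limits in $N$ are $\min_{V(x)}\beta_\ell$ and $\max_{V(x)}\beta_\ell$. This gives the first formula, and also $\beta\leq\upe(x)$ on $V(x)$. The sets $\{\mu\in V(x)\colon\beta_\ell(\mu)\geq\upe(x)\}$ are nonempty, compact and decreasing. A point of their intersection gives the second formula. Next,
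\begin{align*}
\upe(x)<q&\iff\exists\ell,k\ \forall N\geq k\ \ \beta_\ell(x,N)\leq q-1/k,\\
\loe(x)<q&\iff\exists\ell,j\ \forall k\ \exists N\geq k\ \ \beta_\ell(x,N)\leq q-1/j.
\end{align*}
The first condition defines a $\sigma$-compact subset of $b^\omega$. Both expansions of a $b$-adic rational have noise $0$, so it also defines an $F_\sigma$ subset of $\R$. The second condition is $\bs^0_3$ on the irrationals, and hence on $\R$.
\end{proof}

In the next two lemmas, $[0,\theta]^\omega$ carries the Euclidean product topology.

\begin{lem}\label{cube}
There is a continuous $\Phi\colon[0,\theta]^\omega\to\cM_b$ with $\Phi(\theta,\theta,\dots)=\lambda$ and $\beta(\Phi(u))=\inf_iu_i$ for all $u$.
\end{lem}

\begin{proof}
Suppose $\nu\in\cM_b$ is carried by periodic points and $0\leq a\leq1$. Every predictor $E$ errs with $\lambda$-probability exactly $\theta$. The $\nu$-probability of $c_0\neq c_{n!}$ tends to $0$ with $n$. Hence
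\begin{equation}\label{mix}
\beta(a\lambda+(1-a)\nu)=a\theta.
\end{equation}
Choose measures $\pi_i\in\cM_b$ on periodic orbits with $\pi_i\to\lambda$, for example by repeating de Bruijn words. Given $u$, put $a_0=1$, $a_{i+1}=\min\{a_i,u_i/\theta\}$ and $a_\infty=\lim_ia_i$. Define
\[
\Phi(u)=a_\infty\lambda+\sum_i(a_i-a_{i+1})\pi_i=\lambda+\sum_i(a_i-a_{i+1})(\pi_i-\lambda).
\]
On any cylinder $[w]$, the terms with $i\geq n$ of the last series contribute at most $\sup_{i\geq n}|\pi_i[w]-\lambda[w]|$. So the series converges uniformly in $u$, and $\Phi$ is continuous. By \eqref{mix}, $\beta(\Phi(u))=a_\infty\theta=\inf_iu_i$.
\end{proof}

\begin{lem}\label{pair}
Let $\gamma\in\{1,2\}$ and let $Z$ be zero-dimensional, separable and metrizable. Suppose $f,g\colon Z\to T$ satisfy $f\leq g$, where $f$ is $\bs^0_{\gamma+1}$-measurable and $g$ is $\bs^0_\gamma$-measurable. Then there is a $\bs^0_\gamma$-measurable $F\colon Z\to\cC(\cM_b)$ with
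\[
\inf_{F(z)}\beta=f(z),\qquad\max_{F(z)}\beta=g(z),
\]
and such that $\lambda\in F(z)$ whenever $g(z)=\theta$.
\end{lem}

\begin{proof}
For rational $q\in(0,\theta]$, write $\{g<q\}$ as a countable union of $\bd^0_\gamma$ sets and $\{f<q\}$ as a countable union of $\bp^0_\gamma$ sets. Listing these, we get $q_i,r_i\in(0,\theta]$, $G_i\in\bd^0_\gamma$ and $H_i\in\bp^0_\gamma$ with
\[
g(z)=\inf(\{\theta\}\cup\{q_i\colon z\in G_i\}),\qquad f(z)=\inf(\{\theta\}\cup\{r_i\colon z\in H_i\}).
\]
Let $I_{2i}(z)=\{q_i\}$ if $z\in G_i$, and let $I_{2i+1}(z)=[r_i,\theta]$ if $z\in H_i$. In all other cases let $I_j(z)=\{\theta\}$. Define
\[
F(z)=\Phi\Bigl(\prod_jI_j(z)\Bigr).
\]
This is a continuum. By Lemma~\ref{cube}, the right endpoints of the $I_j(z)$ give the largest noise in $F(z)$, which is $g(z)$. The left endpoints give the smallest, which is $\min\{f(z),g(z)\}=f(z)$. If $g(z)=\theta$, then all right endpoints are $\theta$, so $\lambda\in F(z)$.

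Let $U\subseteq\cM_b$ be open. By compactness, $F(z)\subseteq U$ if and only if there are rational open intervals $J_0,\dots,J_n$ such that $I_j(z)\subseteq J_j$ for $j\leq n$, and $\Phi(u)\in U$ whenever $u_j\in J_j$ for all $j\leq n$. Each condition $I_j(z)\subseteq J_j$ defines one of the sets $\emptyset$, $Z$, $G_i$, $Z\setminus G_i$, $Z\setminus H_i$. All of these are $\bs^0_\gamma$.
\end{proof}

\section{Prescribing the limit measures}

Fix a nonempty set $B$ of pairwise multiplicatively independent bases. We measure the digits of all bases on one scale. For $0\leq s<t$ let
\[
m_b(x;s,t)=\frac1{t-s}\int_s^t\delta_{\sigma^{\lfloor u/\log b\rfloor}x_{(b)}}\,du,\qquad m(x;s,t)=(m_b(x;s,t))_{b\in B}.
\]
Thus $m_b(x;0,N\log b)=\mu_{x,N}$. On tuples of probability measures we use the metric
\[
d(\mu,\nu)=\sum_{b\in B}2^{-b}\|\mu_b-\nu_b\|,\qquad\|\mu_b-\nu_b\|=\sum_{\ell\geq1}2^{-\ell}\max_{w\in b^\ell}|\mu_b[w]-\nu_b[w]|.
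\]
It comes from a norm, is at most $1/2$, and induces the compact product topology.

Let $V_B(x)$ be the set of limit points of the path $t\mapsto m(x;0,t)$ as $t\to\infty$. It is a continuum in $\prod_b\cM_b$, and its projection to the coordinate $b$ is $V_b(x)$. Put
\begin{align*}
M&=\Bigl\{\mu\in\prod_{b\in B}\cM_b\colon\mu_b\neq\lambda_b\text{ for at most one }b\Bigr\},\\
X&=\{x\in\R\setminus\Q\colon V_B(x)\subseteq M\}.
\end{align*}
If $B=\{b\}$, then $M=\cM_b$ and $X=\R\setminus\Q$. In general $M$ is a compact union of convex \emph{arms}, one for each base, which meet at $\lambda=(\lambda_b)_b$. Points $\mu,\nu$ on different arms satisfy $d(\mu,\nu)=d(\mu,\lambda)+d(\lambda,\nu)$, so the open balls of $M$ are connected.

Fix a countable dense set $M_0\subseteq M$. Let $\cO$ be the countable family of nonempty connected sets which are finite unions of open balls with centers in $M_0$ and rational radii. Then $M\in\cO$. If $K\in\cC(M)$ and $U\supseteq K$ is open, then covering $K$ by small balls gives $O\in\cO$ with $K\subseteq O\subseteq\overline O\subseteq U$.

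The goal of this section is the following theorem.

\begin{thm}\label{real}
Let $Z$ be zero-dimensional, separable and metrizable. A map $F\colon Z\to\cC(M)$ equals $V_B\circ\psi$ for some continuous $\psi\colon Z\to X$ if and only if $F$ is $\bs^0_2$-measurable.
\end{thm}

The first lemma follows the method of W.~M.~Schmidt \cite{Schmidt}, in the modular form of \cite{BS}. Sparse random digits are used for a similar purpose in \cite{Manai}. The use of an irrational rotation is in the spirit of M.~Hochman's proof of Host's theorem \cite{Hochman}.

\begin{lem}\label{block}
For $\mu\in M$ and $\epsilon>0$ there is $L=L(\mu,\epsilon)\geq1$ with the following property. For every $s\geq0$, every closed interval $I\subseteq[0,1]$ of length $e^{-s}$ contains two disjoint closed intervals of length $e^{-s-L}$ on which $d(m(x;s,s+L),\mu)<\epsilon$.
\end{lem}

\begin{proof}
Choose $b$ such that $\mu_c=\lambda_c$ for all $c\neq b$. It is enough to obtain $\|m_c(x;s,s+L)-\mu_c\|<\epsilon$ for $c=b$ and for $c$ in a finite set $R\subseteq B\setminus\{b\}$ depending only on $\epsilon$. Every invariant measure on $b^\omega$ has a generic point \cite{Colebrook,Sigmund}, so we may fix $y\in b^\omega$ generic for $\mu_b$. Fix an integer $k>4/\epsilon$, and put
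\[
Q=b^k,\qquad L=(kn+3)\log b,
\]
where $n$ is a large integer. All estimates below are for $n\to\infty$ and are uniform in $s$ and $I$.

Let $a=\lceil(s+\log2)/\log b\rceil$, so that $b^{-2}e^{-s}<b^{-a}\leq e^{-s}/2$. Then $I$ contains a $b$-adic interval of length $b^{-a}$. We choose in it a random $\xi$ with $a+kn$ digits. The last $kn$ of these are the first $kn$ digits of $y$, except that the coefficients of $b^{-a-kj}$, $1\leq j\leq n$, are independent and uniform on $\{0,1\}$. The interval $J=[\xi,\xi+b^{-a-kn})$ lies in $I$. Its length is greater than $2e^{-s-L}$ and at most $b^3e^{-s-L}$. So it suffices to find an outcome $\xi$ for which all $x\in J$ satisfy the required bounds.

Changing every $k$th digit changes the frequency of a word of length $\ell$ by at most $\ell/k+O(\ell/n)$. Hence, for every outcome and every $x\in J$,
\[
\|m_b(x;s,s+L)-\mu_b\|\leq2/k+o(1)<\epsilon.
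\]

For $c\in R$ let $N_c=\{i\in\omega\colon s\leq i\log c<s+L\}$. This is an interval of $L/\log c+O(1)$ integers. Write $\mathrm e(t)=e^{2\pi\sqrt{-1}\,t}$. By the Erd\H{o}s--Tur\'an inequality, the bound for $c$ holds once $\sum_{i\in N_c}\mathrm e(hc^ix)=o(n)$ for finitely many integers $h\geq1$, depending only on $\epsilon$ and $c$. Replacing $x\in J$ by $\xi$ changes this sum by $O(e^{-s-L}\sum_{i\in N_c}c^i)=O(1)$. As there are finitely many pairs $(c,h)$, it remains to prove for each of them that
\begin{equation}\label{moment}
\mathbb E\Bigl|\sum_{i\in N_c}\mathrm e(hc^i\xi)\Bigr|^2=o(n^2).
\end{equation}

Let $i$ and $i-r$ be in $N_c$, with $r\geq1$. Define $v$ by $h(c^i-c^{i-r})b^{-a}=Q^v$. Then
\[
|\mathbb E\,\mathrm e(h(c^i-c^{i-r})\xi)|=\prod_{j=1}^n|\cos(\pi Q^{v-j})|,\qquad v=i\log_Qc+v_r,
\]
where $v_r$ does not depend on $i$, and $v_r=-s/\log Q+O(1)$ uniformly in $r$. Fix a positive integer $A$. For all but $O_A(1)$ values of $i\in N_c$ we have $A+1\leq v\leq n$. For such $i$ the product is at most $P_A(\{v\})$, where
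\[
P_A(u)=\prod_{j=1}^A|\cos(\pi Q^{u+j})|,\qquad0\leq u<1.
\]
The number $\log_Qc$ is irrational and $P_A$ is Riemann integrable. Therefore
\[
\frac1{|N_c|}\sum_{i\in N_c}P_A(\{i\log_Qc+v_r\})=\int_0^1P_A+o(1),
\]
uniformly in $v_r$ and in the position of $N_c$. Summing over $r$, we see that the left side of \eqref{moment} is at most $|N_c|^2(2\int_0^1P_A+o(1))$.

Finally, $P_A(u)\to0$ as $A\to\infty$ unless the distance from $Q^{u+j}$ to $\mathbb Z$ tends to $0$. In that case $Q^u$ is rational, which happens for only countably many $u$. So $\int_0^1P_A\to0$, and \eqref{moment} follows.
\end{proof}

The next lemma is the classical concatenation argument of \cite{Colebrook,Sigmund}, with attention to continuity. We give $M_0$ the discrete topology when forming $M_0^\omega$.

\begin{lem}\label{track}
There is a continuous $\Psi\colon M_0^\omega\to[0,1]\setminus\Q$ such that, whenever $d(\mu_n,\mu_{n+1})\to0$, the set $V_B(\Psi((\mu_n)_n))$ is the set of limit points of $(\mu_n)_n$.
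\end{lem}

\begin{proof}
Let $L_n=L(\mu_n,2^{-n})$. Put $t_0=0$ and $t_{n+1}=t_n+k_nL_n$, where $k_n\geq1$ is least such that $t_{n+1}\geq2^n(t_n+L_{n+1})$.

Starting from $[0,1]$, build nested closed intervals by a fixed rule. At stage $n$ apply Lemma~\ref{block} $k_n$ times, with $\mu_n$ and $2^{-n}$. At the $j$th application overall, keep one of the two intervals which omits the $j$th rational. Let $x=\Psi((\mu_n)_n)$ be the point of intersection. It is irrational. The interval reached at the end of stage $n$ has length $e^{-t_{n+1}}$ and depends only on $\mu_0,\dots,\mu_{n+1}$. So $\Psi$ is continuous.

Since $t_n/t_{n+1}\leq2^{-n}$, we have $d(m(x;0,t_{n+1}),\mu_n)\leq2\cdot2^{-n}$. Let $t_{n+1}\leq t\leq t_{n+2}$. Then $m(x;0,t)$ is a convex combination of $m(x;0,t_{n+1})$, of tuples within $2^{-n-1}$ of $\mu_{n+1}$, and of a remainder of weight at most $L_{n+1}/t_{n+1}\leq2^{-n}$. Hence
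\[
d(m(x;0,t),\mu_n)\leq3\cdot2^{-n}+d(\mu_n,\mu_{n+1}),
\]
which proves the lemma.
\end{proof}

It remains to choose $(\mu_n)_n$ continuously in $z$. Related effective constructions are given by B.~Hellouin de Menibus and M.~Sablik \cite{HS} for a single $\Pi_2$-computable continuum, and by V.~Brattka, G.~Gherardi and A.~Marcone \cite{BGM} without the connectedness constraint.

\begin{proof}[Proof of Theorem~\ref{real}]
For each $t$, the map $x\mapsto m(x;0,t)$ is continuous on the irrationals. For open $U\subsetneq M$ and $x\in X$,
\[
V_B(x)\subseteq U\iff\exists k\ \forall t\geq k\ \ d(m(x;0,t),M\setminus U)\geq1/k.
\]
So $V_B\colon X\to\cC(M)$ is $\bs^0_2$-measurable, and the condition on $F$ is necessary.

Conversely, let $F$ be $\bs^0_2$-measurable. For each $O\in\cO$, write $\{z\colon F(z)\subseteq O\}$ as a countable union of closed sets. This gives closed sets $C_i\subseteq Z$ and sets $U_i\in\cO$, $i\in\omega$, with the following property. If $I(z)=\{i\colon z\in C_i\}$, then $\{U_i\colon i\in I(z)\}$ is a neighborhood base of $F(z)$.

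For any $I\subseteq\omega$ define a decreasing sequence $O_n(I)\in\cO$, starting from $O_0(I)=M$. Search for the least $i\in I$ such that $U_i\subseteq O_n(I)$ and, in case $n\in I$, also $U_i\subseteq U_n$. Put $O_{n+1}(I)=U_i$ if the search succeeds, and $O_{n+1}(I)=O_n(I)$ if it fails. For $I=I(z)$ every search succeeds, and the sets $O_n=O_n(I(z))$ form a neighborhood base of $F(z)$. In particular $\bigcap_n\overline{O_n}=F(z)$.

Write $C_i$ as a decreasing intersection of clopen sets $C_{i,k}$, and put
\[
I_k(z)=\{i\leq k\colon z\in C_{i,k}\},\qquad O^k_n=O_n(I_k(z)).
\]
Each $I_k$ is locally constant in $z$, and $I_k(z)\to I(z)$ in $2^\omega$. A successful search consults only finitely much of $I$. By induction on $n$, we thus have $O^k_n=O_n$ for all large $k$.

For $k\geq1$ let $j_k$ be the largest $j<k$ such that $O^k_n=O^{k-1}_n$ for all $n\leq j$. Put $W_k=O^k_{j_k}$. Then $j_k\to\infty$, and $W_k$ contains both $O^{k-1}_{k-1}$ and $O^k_k$.

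We build $(\mu_n)_n$ from finite walks, starting at a fixed point of $M_0$. The $k$th walk starts where the previous one ended, at a point of $O^{k-1}_{k-1}$. It makes at least one step, stays in $M_0\cap W_k$, has steps shorter than $1/k$, is $1/k$-dense in $W_k$, and ends in $O^k_k$. Such a walk exists because $W_k$ is open, connected and totally bounded. Take the first one in a fixed enumeration of the finite sequences from $M_0$. The first $k$ walks depend only on $I_0(z),\dots,I_k(z)$, so $z\mapsto(\mu_n)_n$ is continuous. Also $d(\mu_n,\mu_{n+1})\to0$.

For each $n$ we have $W_k\subseteq O_n$ for all large $k$. So every limit point of the sequence lies in $F(z)$. On the other hand, since $j_k\to\infty$, there are infinitely many $k$ with $j_k\leq j_{k'}$ for all $k'\geq k$. For such a $k$, the set $O^{k'}_{j_k}$ is the same for all $k'\geq k$. Hence $W_k=O_{j_k}\supseteq F(z)$, and the $k$th walk passes within $1/k$ of every point of $F(z)$. Thus the set of limit points is exactly $F(z)$, and Lemma~\ref{track} completes the proof.
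\end{proof}

\section{Proofs of Theorems \ref{mt}, \ref{univ}, \ref{stat} and \ref{bases}}

\begin{proof}[Proof of Theorem~\ref{univ}]
Necessity follows from Lemma~\ref{basic}. For sufficiency, apply Lemma~\ref{pair} with $\gamma=2$, then Theorem~\ref{real} with $B=\{b\}$, and then Lemma~\ref{basic}.
\end{proof}

For the other theorems we must pass from the complexity of a preimage to that of the set itself. The tool is the category transform of R.~Vaught \cite{Vaught}. Its use for open maps is due to J.~Saint Raymond \cite{SR} and M.~de Brecht \cite{deBrecht}. We include the proofs, since we need it for $\sigma$-topologies.

Let $\pi\colon P\to P'$ be a surjection from a Polish space to a set, with $G_\delta$ fibers. Let $\cW$ be a countable base of $P$ with $P\in\cW$. For Borel $A\subseteq P$ and $W\in\cW$ put
\[
A^W=\{y\in P'\colon A\cap W\cap\pi^{-1}(y)\text{ is nonmeager in }\pi^{-1}(y)\}.
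\]

\begin{lem}\label{vaught}
Let $\cU$ be a $\sigma$-topology of Borel subsets of $P$, and let $\cV$ be a $\sigma$-topology on $P'$. Suppose $A^W\in\cV$ for all $A\in\cU$ and $W\in\cW$. Then $A^W\in\bs_\alpha[\cV]$ for all $A\in\bs_\alpha[\cU]$ and $W\in\cW$. Moreover, for $S\subseteq P'$,
\[
\pi^{-1}(S)\in D_\eta(\bs_\alpha[\cU])\implies S\in D_\eta(\bs_\alpha[\cV]).
\]
\end{lem}

\begin{proof}
The fibers are Polish, and Borel sets have the Baire property in them. Hence
\[
\Bigl(\bigcup_nA_n\Bigr)^W=\bigcup_nA_n^W,\qquad(A_0\setminus A_1)^W=\bigcup_{W'\in\cW,\ W'\subseteq W}\bigl(A_0^{W'}\setminus A_1^{W'}\bigr).
\]
The first assertion follows by induction on $\alpha$.

Suppose $(A_\xi)_{\xi<\eta}$ determines $\pi^{-1}(S)$, and let $y\in P'$. If $\xi$ is least with $y\in A_\xi^P$, then $\pi^{-1}(y)$ meets $A_\xi\setminus\bigcup_{\zeta<\xi}A_\zeta$. If there is no such $\xi$, then $\pi^{-1}(y)$ has a point outside every $A_\xi$. Since each fiber is contained in $\pi^{-1}(S)$ or disjoint from it, the increasing sequence $(A^P_\xi)_{\xi<\eta}$ determines $S$.
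\end{proof}

Let $Y_0\subseteq\ww$ be the countable set of eventually constant sequences, with the subspace topology. Let $Y=Y_0^\omega$, which is zero-dimensional, separable and metrizable. Define $\Lim\colon Y\to\ww$ by $\Lim(e)(n)=\lim_ie_n(i)$. This map is $\bs^0_2$-measurable.

On a product of two spaces, $\bs^0_1\otimes\bs^0_2$ denotes the $\sigma$-topology of countable unions of sets $A\times A'$ with $A$ open and $A'\in\bs^0_2$. Part (3) of the next lemma is a form of jump inversion with a parameter.

\begin{lem}\label{descent}
Let $\pi\colon\ww\to P'$ be a continuous open surjection onto a second countable $T_0$ space, and let $Z$ be Polish.
\begin{enumerate}
\item If $\pi^{-1}(S)\in D_\eta(\bs^0_\alpha)$, then $S\in D_\eta(\bs^0_\alpha)$.
\item If $(\pi\times\pi)^{-1}(S)\in D_\eta(\bs_\alpha[\bs^0_1\otimes\bs^0_2])$, then $S\in D_\eta(\bs_\alpha[\bs^0_1\otimes\bs^0_2])$.
\item If $S\subseteq\ww\times Z$ and $(\Lim\times\mathrm{id})^{-1}(S)$ is $D_\eta(\bs^0_{1+\alpha})$ in $Y\times Z$, then $S\in D_\eta(\bs_\alpha[\bs^0_1\otimes\bs^0_2])$.
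\item If $S\subseteq P'$ and $(\pi\circ\Lim)^{-1}(S)$ is $D_\eta(\bs^0_{1+\alpha})$ in $Y$, then $S\in D_\eta(\bs^0_\alpha)$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1)--(3) we check the hypothesis of Lemma~\ref{vaught}.

(1) Each point of $P'$ is a countable intersection of open sets and closed sets, so the fibers are $G_\delta$. For open $A$, the set $A^W=\pi(A\cap W)$ is open.

(2) By the Kuratowski--Ulam theorem, $(A\times A')^{W\times W'}=A^W\times(A')^{W'}$. If $A$ is open and $A'$ is $\bs^0_2$, then $A^W$ is open and $(A')^{W'}$ is $\bs^0_2$, by the proof of (1) and Lemma~\ref{vaught}.

(3) Let $P$ be $Y_0^\omega\times Z$, with $Y_0$ now given the discrete topology. This is a Polish space, whose topology refines that of $Y\times Z$. The fibers of $\Lim\times\mathrm{id}$ are closed in $P$. Use the base of sets $W\times O$, where $W$ fixes an initial segment of $(e_n)_n$ and $O$ is basic open in $Z$. Let $\cU$ be the class of $F_\sigma$ subsets of $Y\times Z$. By \eqref{shift}, it suffices to show that $C^{W\times O}\in\bs^0_1\otimes\bs^0_2$ for every closed $C\subseteq Y\times Z$.

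The set $C$ is closed in $P$, so it is nonmeager in an open part of a fiber exactly when it has interior there. Thus $(y,z)\in C^{W\times O}$ if and only if $z\in O$ and, for some basic $W'\subseteq W$,
\[
y\in\Lim(W')\quad\text{and}\quad(W'\cap\Lim^{-1}(y))\times\{z\}\subseteq C.
\]
If $y\in\Lim(W')$, then $W'\cap\Lim^{-1}(y)$ is dense in $W'$ in the topology of $Y$. This is because a sequence with a prescribed limit can begin in any way. Therefore
\[
C^{W\times O}=\bigcup_{W'\subseteq W}\Lim(W')\times\bigl(O\cap\{z\colon W'\times\{z\}\subseteq C\}\bigr).
\]
The first factor is a basic open subset of $\ww$. The second is the intersection of an open set and a closed set.

(4) Apply (3) with $Z$ a single point, and then (1).
\end{proof}

The case $B=\{b\}$ of the following result is Theorem~\ref{stat}.

\begin{thm}\label{transfer}
For every $\cA\subseteq\cC(M)$, the set $\{x\in X\colon V_B(x)\in\cA\}$ is $D_\eta(\bs^0_{1+\alpha})$ in $X$ if and only if $\cA$ is $D_\eta(\bs^0_\alpha)$ in $\cC(M)$.
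\end{thm}

\begin{proof}
The ``if'' direction follows from \eqref{shift}, since $V_B$ is $\bs^0_2$-measurable.

For the converse we first construct a continuous open surjection $p\colon\ww\to\cC(M)$. For each $O\in\cO$, enumerate the $O'\in\cO$ with $\overline{O'}\subseteq O$, allowing repetitions. Given $y\in\ww$, let $O_0=M$, and let $O_{n+1}$ be entry number $y(n)$ in the list for $O_n$. Put $p(y)=\bigcap_n\overline{O_n}$, which is a continuum. If $p(y)\subseteq U$ with $U$ open, then some $\overline{O_n}\subseteq U$, so $p$ is continuous. The image of the cylinder determined by $y\restriction n$ is $\{K\colon K\subseteq O_n\}$. So $p$ is open and onto.

The map $p\circ\Lim\colon Y\to\cC(M)$ is $\bs^0_2$-measurable. By Theorem~\ref{real} it equals $V_B\circ\psi$ for a continuous $\psi\colon Y\to X$. If $V_B^{-1}(\cA)$ is $D_\eta(\bs^0_{1+\alpha})$, then so is $(p\circ\Lim)^{-1}(\cA)=\psi^{-1}(V_B^{-1}(\cA))$. Now apply Lemma~\ref{descent}(4).
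\end{proof}

We also need a continuous open surjection $\rho_b\colon\ww\to T_b$. Enumerate $\Q\cap(0,1)$ as $(q_i)_{i\in\omega}$, and put
\[
\rho_b(y)=\min\Bigl\{\theta_b,\prod_nq_{y(n)}\Bigr\}.
\]
This is continuous into $T_b$. It maps a cylinder with partial product $r$ onto $[0,r)\cap T_b$, so it is open and onto.

In Theorems~\ref{mt} and~\ref{bases}, the implications from right to left follow from Lemma~\ref{basic} and \eqref{shift}. For Theorem~\ref{mt}(2), note that $A(S)\in\bs^0_3$ when $S\in\cR$. We prove the remaining assertions.

\begin{proof}[Proof of Theorem~\ref{bases}]
Suppose the set of reals in the statement is $D_\eta(\bs^0_{2+\alpha})$. Let
\[
\cA=\Bigl\{K\in\cC(M)\colon\bigl(\inf_{\mu\in K}\beta(\mu_b)\bigr)_{b\in B}\in S\Bigr\}.
\]
By Lemma~\ref{basic} and Theorem~\ref{transfer}, $\cA\in D_\eta(\bs^0_{1+\alpha})$.

Identifying $\ww$ with $(\ww)^B$, the maps $\rho_b$ give a continuous open surjection $\rho_B\colon\ww\to\prod_bT_b$. Let $f_b\colon Y\to T_b$ be the coordinates of $\rho_B\circ\Lim$. They are $\bs^0_2$-measurable. Apply Lemma~\ref{pair} with $\gamma=1$ to $f_b$ and the constant function $\theta_b$. We get continuous maps $F_b\colon Y\to\cC(\cM_b)$ with $\lambda_b\in F_b(e)$ and $\inf_{F_b(e)}\beta=f_b(e)$.

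Put $F(e)=M\cap\prod_bF_b(e)$. This compact set is a union of copies of the $F_b(e)$, all containing $\lambda$, so it is a continuum. Every neighborhood of $\lambda$ contains all but finitely many arms of $M$, so $F\colon Y\to\cC(M)$ is continuous. Therefore
\[
(\rho_B\circ\Lim)^{-1}(S)=F^{-1}(\cA)\in D_\eta(\bs^0_{1+\alpha}).
\]
Lemma~\ref{descent}(4) gives $S\in D_\eta(\bs^0_\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mt}]
Write $\rho=\rho_b$.

(1) The statement for $\loe$ is Theorem~\ref{bases} with $B=\{b\}$. Suppose that $(\upe)^{-1}(S)\in D_\eta(\bs^0_{1+\alpha})$. By Lemma~\ref{basic} and Theorem~\ref{stat}, the set $\cA=\{K\colon\max_K\beta\in S\}$ is $D_\eta(\bs^0_\alpha)$. Lemma~\ref{pair}, with $\gamma=1$ and $f=g=\rho$, gives a continuous $F$ with $F^{-1}(\cA)=\rho^{-1}(S)$. Now use Lemma~\ref{descent}(1).

(2) Suppose $A(S)\in D_\eta(\bs^0_{2+\alpha})$. By Lemma~\ref{basic} and Theorem~\ref{stat},
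\[
\cA=\{K\colon(\inf\nolimits_K\beta,\max\nolimits_K\beta)\in S\}\in D_\eta(\bs^0_{1+\alpha}).
\]
Let $S'=\{(s,t)\in T\times T\colon(\min\{s,t\},t)\in S\}$. On $Y\times\ww$ define
\[
f(e,y)=\min\{\rho(\Lim e),\rho(y)\},\qquad g(e,y)=\rho(y).
\]
Then $f\leq g$, the map $f$ is $\bs^0_2$-measurable, and $g$ is continuous. Lemma~\ref{pair} with $\gamma=1$ gives a continuous $F$ with
\[
(\Lim\times\mathrm{id})^{-1}\bigl((\rho\times\rho)^{-1}(S')\bigr)=F^{-1}(\cA)\in D_\eta(\bs^0_{1+\alpha}).
\]
Parts (3) and (2) of Lemma~\ref{descent}, in that order, show that $S'$ is in the class $D_\eta(\bs_\alpha[\bs^0_1\otimes\bs^0_2])$ of $T\times T$. The trace of $\bs^0_1\otimes\bs^0_2$ on $\Delta$ is $\cR$, and $S=S'\cap\Delta$. So $S\in D_\eta(\bs_\alpha[\cR])$.

(3) If $A(S)\in\bd^0_3$, then $S$ and $\Delta\setminus S$ are both in $\cR$, by (2). A set in $\cR$ which contains $(s,t)$ also contains $(0,t)$. Hence $(s,t)\in S$ if and only if $(0,t)\in S$. If moreover $A(S)\in\bd^0_2$, then $\{t\colon(0,t)\in S\}$ is clopen in $T$, by (1). So it is empty or all of $T$.
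\end{proof}

\begin{rem}
These proofs use only \eqref{mix} and the fact that $\beta$ is a decreasing limit of continuous functions with values in $[0,\theta]$. The rescaled entropy $\theta h(\mu)/\log b$ has both properties, as one sees from the conditional entropies $H_\mu(c_0\mid c_1,\dots,c_\ell)$. So, after rescaling, Theorems~\ref{mt}, \ref{univ} and~\ref{bases} also hold for the lower and upper entropies $\inf_{V(x)}h$ and $\max_{V(x)}h$ of \cite{BD}. Divided by $\log b$, these are the finite-state dimension and strong dimension of $x$ (see \cite{BCF} and the references there).
\end{rem}

\section{Hausdorff dimension of the sets $A(S)$}

We use two known results. C.~M.~Colebrook \cite{Colebrook} (see also \cite{PS}) proved that for every continuum $K\subseteq\cM_b$,
\begin{equation}\label{cole}
\dim_H\{x\colon V(x)=K\}=\inf_{\mu\in K}\frac{h(\mu)}{\log b}.
\end{equation}
A theorem of R.~Bowen \cite[Theorem 2]{Bowen}, applied to the full shift, gives
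\begin{equation}\label{bowen}
\dim_H\{x\colon\exists\mu\in V(x)\ \ h(\mu)\leq r\log b\}\leq r\qquad(r\geq0).
\end{equation}
The comparison of noise and entropy below appears for $b=2$ in \cite{BCF}.

\begin{proof}[Proof of Theorem~\ref{HD}]
For $\mu\in\cM_b$, Fano's inequality gives
\[
h(\mu)\leq H_\mu(c_0\mid c_1,\dots,c_\ell)\leq\varphi(\beta_\ell(\mu))\log b.
\]
Hence $h(\mu)\leq\varphi(\beta(\mu))\log b$. Let $r>\sup_{(s,t)\in S}\varphi(s)$. By Lemma~\ref{basic}, every $x\in A(S)$ has some $\mu\in V(x)$ with $h(\mu)\leq r\log b$. So $\dim_HA(S)\leq r$ by \eqref{bowen}.

For the lower bound, let $\nu_s$ be the Bernoulli measure with probability vector $(1-s,\frac s{b-1},\dots,\frac s{b-1})$. Its entropy is $\varphi(s)\log b$. For $s\leq\theta$, the constant predictor $0$ is optimal for $\nu_s$ and errs with probability $s$. Therefore
\[
\beta(a\nu_s+(1-a)\nu_t)=as+(1-a)t\qquad(0\leq a\leq1).
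\]
Let $(s,t)\in S$, and let $K$ be the segment from $\nu_s$ to $\nu_t$. By Lemma~\ref{basic}, $\{x\colon V(x)=K\}\subseteq A(S)$. Entropy is affine, so by \eqref{cole} this subset has dimension $\varphi(s)$.
\end{proof}

\end{document}
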